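# Free Filippov algebras, the cohomology of $M_{0,N}$, and the failure of Koszulness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho_{n,k}$ be the symmetric group representation on the multilinear part of the free Filippov $n$-algebra with $k$ brackets. For all $n$ and $k$ we show that skewing $\rho_{n,k}$ by a rectangle gives $H^{k-1}(M_{0,n+k})$, twisted by the sign character. This yields the multiplicity of every Specht module whose diagram contains that rectangle. We also decompose $\rho_{n,5}$ completely. For $n\ge3$ we prove that a Filippov superalgebra on finitely many odd generators is finite-dimensional, which disproves a conjecture of Friedmann, Hanlon and Wachs. Finally, we prove that the Filippov operad is not Koszul for any $n\ge 3$.

## 1. Introduction

We work over $\mathbb C$. A *Filippov $n$-algebra* ($n$-Lie algebra, LAnKe) is a vector space with an alternating $n$-linear bracket for which every map $[-,y_1,\dots,y_{n-1}]$ is a derivation. Let $\rho_{n,k}$ be the representation of $S_{(n-1)k+1}$ on the multilinear part of the free algebra with $k$ brackets. Write $[\rho_{n,k}:\lambda]$ for the multiplicity of the Specht module $S^\lambda$. Friedmann, Hanlon, Stanley and Wachs [FHSW] began the study of these multiplicities.

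### Previous results

- For $n=2$ the multiplicities are given by Kraśkiewicz and Weyman [KW].
- The CataLAnKe theorem [FHSW] says that $\rho_{n,2}=S^{2^{n-1}1}$.
- The case $k=3$ is in [FHW, MS1]. The case $k=4$ is in [FHW] and uses a computer calculation.
- We have $\rho_{n,k}=\beta_{n,k}\oplus\gamma_{n,k}$ [FHW]. Here $\beta_{n,k}$ is obtained from $\rho_{n-1,k}$ by adding a top row of length $k$ to each diagram, and $\gamma_{n,k}$ is the sum of the constituents with fewer than $k$ columns.
- *Stabilization:* $\gamma_{n,k}=0$ for $n\ge k$ [FHW, MS2]. The paper [MS2] also gives upper bounds on all multiplicities.
- Tipton [Ti] computed the quadratic dual of the Filippov operad.

To my knowledge, the only nonzero multiplicities known for $k\ge5$ were those inherited from $n=2$, and Koszulness was undecided for every $n\ge3$.

### New results

Let $\ell_i$ be the Frobenius characteristic of the Lie representation of $S_i$. We write $e_a[\,\cdot\,]$ for plethysm, $s_\nu^\perp$ for skewing, and $(\,\cdot\,)_N$ for the component of degree $N$. The group $S_{N}$ acts on the moduli space $M_{0,N+1}$ of $N+1$ distinct points on $\mathbb P^1$, fixing the last point.

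**Theorem A.** *Let $n,k\ge2$.*

(i) $\;s_{(k-1)^{n-2}}^{\perp}\operatorname{ch}\rho_{n,k}=\operatorname{ch}\big(\operatorname{sgn}\otimes H^{k-1}(M_{0,n+k})\big)$.

(ii) *If $0\le r\le n-2$, $\tau\vdash k+r+1$ and $\tau_1\le k-1$, then*
$$[\rho_{n,k}:(k^{\,n-2-r},(k-1)^r,\tau)]=\sum_{a\ge r+2}(-1)^{a-r}\,\big\langle s_\tau,\ e_a[\ell_2+\ell_3+\cdots]\big\rangle .$$

Part (ii) covers every constituent containing the rectangle $(k-1)^{n-2}$, except $(k^{n-1},1)$, which has multiplicity one. The case $r=0$ is the classical one. For $k=4$ and $r=1$ the formula gives $e_3[e_2]=s_{31^3}+s_{2^3}$, which accounts for the two constituents found by computer.

Following [FHSW], call a bracket monomial *abundant* if one of its brackets has only brackets as entries.

**Theorem B.**

(i) *The module $\gamma_{n,k}$ is the span of the abundant monomials. It is nonzero exactly when $n<k$.*

(ii) *The following decompositions, together with $\rho_{2,5}$ and stabilization, determine $\rho_{n,5}$ for all $n$:*
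$$\begin{aligned}\gamma_{3,5}={}&4^221+4^21^3+43^21+432^2+2\,(4321^2)+431^4+42^31+42^21^3+3^32+3^22^21,\\ \gamma_{4,5}={}&4^31^4+4^232^21+43^4 .\end{aligned}$$

Part (i) answers Question 4.6 and confirms Conjectures 4.2 and 4.3 of [FHSW].

Conjecture 1.6 of [FHW] predicts a constituent with exactly $j$ columns whenever $n\le j<k$. The next theorem shows that this fails for every $n\ge3$, every $j\ge n$, and all large $k$.

**Theorem C.** *Let $n\ge3$. A Filippov $n$-superalgebra generated by at most $n-3$ even elements and finitely many odd elements is finite-dimensional. Equivalently,*
$$\min\{\lambda_{n-2}: [\rho_{n,k}:\lambda]\neq0\}\longrightarrow\infty\qquad(k\to\infty).$$

The row index $n-2$ is best possible, since $(k^{n-2},2,1^{k-1})$ occurs for all $k\ge2$.

The character of the Lie representation can be computed by Koszul duality. The last theorem shows that this fails in higher arity.

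**Theorem D.** *The operad of Filippov $n$-algebras is not Koszul for any $n\ge3$.*

The complete decomposition for $k\ge6$ remains open, and our proof of Theorem C gives no rate of growth.

## 2. Conventions

Let $F(V)=\bigoplus_kF_k(V)$ be the free Filippov $n$-algebra on a vector space or superspace $V$. It is graded by the number of brackets, which we call the *weight*. The Schur module $S_\lambda V$ occurs in $F_k(V)$ with multiplicity $[\rho_{n,k}:\lambda]$. Besides the results listed above, we use three known facts.

**(F1)** [FHSW, §3] The derivation identity is equivalent to
$$\sum_{i=0}^n(-1)^i\,[[z_0,\dots,\widehat{z_i},\dots,z_n],z_i,y_1,\dots,y_{n-2}]=0.\tag{J}$$

**(F2)** [FHW, §3.1] The space $F_k(V)$ is spanned by *combs*, which are obtained by applying $k$ operators $[-,v_1,\dots,v_{n-1}]$, with $v_i\in V$, to an element of $V$. Hence its constituents have at most $k$ columns.

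**(F3)** [FHW, Lemma 3.3] For $n\ge3$, the part of $F_k(\mathbb Cb\oplus V)$ of degree $k$ in $b$ is the weight $k$ part of the free $(n-1)$-algebra on $V$, with bracket $[-,\dots,-,b]$.

## 3. A Filippov bracket on Lie algebra cycles

Put $d=n-2$. Let $W$ have basis $w_1,\dots,w_d$, and let $E=W^*$ have the dual basis $\xi_1,\dots,\xi_d$. Given a Lie algebra $\mathfrak g$, regard $E\oplus\mathfrak g\oplus W$ as a Lie algebra with $E$ and $W$ central. Its exterior algebra $R$ carries the Chevalley–Eilenberg boundary
$$\partial(a_1\cdots a_p)=\sum_{i<j}(-1)^{i+j-1}[a_i,a_j]\,a_1\cdots\widehat{a_i}\cdots\widehat{a_j}\cdots a_p .$$
This is an odd second-order operator with $\partial^2=0$ and $\partial 1=0$. So if $a$ is even and $\partial a=0$, then
$$\partial(a^m)=\tbinom m2\,\partial(a^2)\,a^{m-2}.\tag{3.1}$$

Let $\int:R\to\Lambda(E\oplus\mathfrak g)$ extract the coefficient of $w_1\cdots w_d$, written on the right. It is left $\Lambda(E\oplus\mathfrak g)$-linear and commutes with $\partial$. Put
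$$\sigma=\sum_i\xi_iw_i,\qquad Z=\bigoplus_{s=0}^d\Lambda^sE\otimes\ker\big(\partial|_{\Lambda^{s+1}\mathfrak g}\big).$$

**Proposition 3.1.** *The space $W\oplus Z$ is a Filippov $n$-algebra under*
$$[u_1,\dots,u_n]=\int(1-\sigma)^{-1}\,\partial(u_1\cdots u_n).$$

*Proof.* Give $W$ and $\mathfrak g$ degree $1$, and give $E$ degree $-1$. The bracket is a boundary of degree $n-1-d=1$, so it lies in $Z$. It is alternating because the $u_i$ are odd.

To check (J), adjoin odd scalars $\theta_0,\dots,\theta_n$ and put $z=\sum\theta_iz_i$. Up to a nonzero constant, the left side of (J) is the coefficient of $\theta_0\cdots\theta_n$ in
$$\partial\int(1-\sigma)^{-1}M\,z\,y_1\cdots y_d,\qquad\text{where } M=\int(1-\sigma)^{-1}\partial(z^n).\tag{3.2}$$

Write $z=a+\tau$. Here $\tau=\sum t_iw_i$ with odd scalars $t_i$, and $a$ is an even cycle not involving $W$. Put $c=\partial(a^2)=\partial(z^2)$. By (3.1), $M=\binom n2cg$, where
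$$g=\int(1-\sigma)^{-1}(a+\tau)^d=\int\sum_j\tbinom dj\tau^j(a\sigma)^{d-j}=\int(\tau+a\sigma)^d=\pm\, d!\prod_{i=1}^d(t_i+a\xi_i).$$
Each factor $t_i+a\xi_i$ is odd and so has square zero. Hence $g(\tau+a\sigma)=0$, that is,
$$gz=ga(1-\sigma).$$

Since $\int y_1\cdots y_d$ is a complex number, (3.2) is a multiple of $\partial(cga)$. The element $cga$ is a combination of the $ca^m$ with coefficients in $\Lambda(\theta,\xi)$. By (3.1) it is a boundary, so (3.2) vanishes. ∎

The map $\omega\mapsto\int\sigma^s\omega$ is an isomorphism $\Lambda^{d-s}W\to\Lambda^sE$. If it sends $\omega$ to $\eta$, we write
$$\{a_1,\dots,a_{s+2}\}_\eta=[a_1,\dots,a_{s+2},\omega]$$
in any Filippov algebra containing $W$. For $a_i\in Z$ this gives
$$\{a_1,\dots,a_{s+2}\}_\eta=\partial(a_1\cdots a_{s+2})\,\eta .\tag{3.3}$$
Apart from the factor $\eta$, these are the brackets of Getzler's gravity algebras [Ge].

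## 4. Proof of Theorem A

Let $\mathfrak L$ be the free Lie algebra on $V$. Since $H_p(\mathfrak L)=0$ for $p\ge2$, the boundary induces isomorphisms
$$\Lambda^p\mathfrak L/\partial\Lambda^{p+1}\mathfrak L\;\cong\;\partial\Lambda^p\mathfrak L\qquad(p\ge2).\tag{4.1}$$

Write $F(W\oplus V)=W\oplus I$, where $I$ is spanned by the monomials involving $V$. A nonzero bracket has at most $d$ entries in $W$, so $I$ is generated by $V$ under the operations $\{\cdots\}_\eta$.

Twist the action of $GL(W)$ in weight $k$ by $\det^{-k}$. The operations become equivariant maps $\Lambda^{s+2}I\otimes\Lambda^sE\to I$. So $I$ is a direct sum of modules $S_\nu E$. Let $K$ be the sum of those with $\nu_1\ge2$. By the Littlewood–Richardson rule, $K$ is an ideal for all the operations. Put $\bar I=I/K$.

We have $\Lambda^sE\otimes\det^k=S_{(k^{d-s},(k-1)^s)}W$. The multiplicity space of $\Lambda^sE$ in weight $k$ therefore has character
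$$s^\perp_{(k^{d-s},(k-1)^s)}\operatorname{ch}\rho_{n,k},\tag{4.2}$$
which has degree $k+s+1$ in $V$.

**Proposition 4.1.** *As a representation of $GL(W)\times GL(V)$,*
$$\bar I\cong V\oplus\bigoplus_{s=0}^d\Lambda^sE\otimes\partial\Lambda^{s+2}\mathfrak L .$$

*Proof.* Apply Proposition 3.1 to $\mathfrak g=\mathfrak L$. The resulting homomorphism $\phi:F(W\oplus V)\to W\oplus Z$ is equivariant for the twisted action, so it kills $K$. By (3.3), it maps $\bar I$ onto the right side of the claimed isomorphism.

We first show that this map is injective in weight two. By the CataLAnKe theorem and the Jacobi–Trudi identity, (4.2) for $k=2$ is
$$s_{(2^{d+1},1)/(2^{d-s},1^s)}=e_2e_{s+1}-e_{s+3}.$$
By (4.1), this is also the character of $\partial\Lambda^{s+2}\mathfrak L$ in degree $s+3$.

Consequently, every multilinear identity of weight two that holds for the generators after applying $\phi$ holds for the generators in $\bar I$. This is true for every $V$. Such an identity then holds for arbitrary elements of $\bar I$, because substituting elements of $I$ into a multilinear element of $K$ gives an element of $K$, again by the Littlewood–Richardson rule.

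Let $\partial$ also denote the boundary formed with the binary operation $\{-,-\}_1$. From (3.3) we obtain the following identities in $\bar I$:
$$\{\{x_1,\dots,x_p\}_\eta,y_1,\dots,y_q\}_\zeta=\pm\{\partial(x_1\cdots x_p)\,y_1\cdots y_q\}_{\eta\zeta},\tag{4.3}$$
$$\{\partial(x_1\cdots x_{p+1})\}_\eta=0.\tag{4.4}$$
The right side of (4.3) is read as zero if $\eta\zeta=0$. For $p=2$, (4.4) is the Jacobi identity.

View a monomial in the operations as a rooted tree. If a vertex other than the root has arity at least three, apply (4.3) to that vertex and its parent. This strictly decreases $\sum_v(\operatorname{arity}(v)-2)\operatorname{depth}(v)$. So $\bar I$ is spanned by monomials in which every vertex except the root is binary. By (4.4), $\bar I$ is then a quotient of
$$V\oplus\bigoplus_s\Lambda^sE\otimes\big(\Lambda^{s+2}\mathfrak L/\partial\Lambda^{s+3}\mathfrak L\big).$$
The composite of this quotient map with $\phi$ is injective, by (3.3) and (4.1). ∎

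Taking $s=d$ in (4.2) and using (4.1) gives
$$s^\perp_{(k-1)^d}\operatorname{ch}\rho_{n,k}=\sum_{p\ge d+2}(-1)^{p-d}\big(e_p[\ell_1+\ell_2+\cdots]\big)_{k+d+1}.\tag{4.5}$$

**Part (i).** We use two standard facts about the space $C_N$ of $N$ distinct ordered points in $\mathbb C$ [Co, Ge]:
$$\operatorname{ch}(\operatorname{sgn}\otimes H^{N-p}(C_N))=(e_p[\ell_1+\ell_2+\cdots])_N,$$
$$H^i(C_N)\cong H^i(M_{0,N+1})\oplus H^{i-1}(M_{0,N+1})\quad\text{as $S_N$-modules}.$$
With $N=n+k-1$, the sum (4.5) telescopes to the asserted character.

**Part (ii).** Fix $k$. For a diagram $\lambda$ with at most $k$ columns, put $\delta_i=\lambda_i'-d$ for $1\le i\le k$. Since $\rho_{n,k}=\beta_{n,k}\oplus\gamma_{n,k}$, the multiplicity of $\lambda$ is a number $m(\delta)$ independent of $n$. By stabilization, only finitely many $m(\delta)$ are nonzero.

By the Jacobi–Trudi identity, the left side of (4.5) is $\sum_{\delta_{k-1}\ge0}m(\delta)\det A^\delta$, where
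$$A^\delta_{ij}=e_{\delta_i-i+j}\quad(j<k),\qquad A^\delta_{ik}=e_{d+\delta_i-i+k}.$$
Separating $\ell_1$ from the other $\ell_i$, the right side for large $d$ is
$$\sum_{c}e_{d+c}\sum_{a\ge 2-c}(-1)^{a+c}\big(e_a[\ell_2+\ell_3+\cdots]\big)_{k+1-c}.$$
Only $3-k\le c\le k+1$ contributes, because a nonzero term needs $2a\le k+1-c$.

Expand each determinant along its last column. Both sides are now finite combinations of the $e_{d+c}$, with coefficients independent of $d$. The $e_i$ are algebraically independent, so for large $d$ we may compare the coefficients of $e_{d-r}$, where $r\ge0$.

For $i<k$ we have $\delta_i-i+k\ge1$. So only the corner entry contributes, and it does so when $\delta_k=-r$. Its cofactor is $s_\tau$ with $\tau'=(\delta_1,\dots,\delta_{k-1})$. Thus
$$\sum_{\delta_{k-1}\ge0,\ \delta_k=-r}m(\delta)\,s_\tau=\sum_{a\ge r+2}(-1)^{a-r}\big(e_a[\ell_2+\ell_3+\cdots]\big)_{k+r+1}.\tag{4.6}$$
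This is (ii). ∎

## 5. Proof of Theorem B

### Part (i)

The argument is related to the tree Specht modules of [FHW].

The brackets of a monomial form a rooted tree $T$. Number its vertices $1,\dots,k$, with root $1$, and let $\kappa_i$ be the number of entries of bracket $i$ that are generators. Evaluation gives a map
$$\operatorname{ev}_T:\Lambda^{\kappa_1}V\otimes\cdots\otimes\Lambda^{\kappa_k}V\to F_k(V).$$
The monomial is abundant exactly when some $\kappa_i=0$. In that case Pieri's rule shows that every constituent of the image has fewer than $k$ columns.

Now suppose all $\kappa_i\ge1$. Filter $F_k(V)$ by the sum of the depths of the vertices. Let $Q_T$ be the image of $\operatorname{ev}_T$ modulo monomials of smaller total depth. It suffices to show that every constituent of $Q_T$ has $k$ columns.

The source of $\operatorname{ev}_T$ is the $\mathfrak{gl}_k$-weight space of weight $\kappa$ in
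$$\Lambda(V\otimes\mathbb C^k)=\bigoplus_\lambda S_\lambda V\otimes S_{\lambda'}\mathbb C^k .$$
Let $j$ be a child of $i$. Apply (J), taking as the $z$'s the $n$ entries of bracket $j$ and one generator in bracket $i$. The terms that move a subtree from $j$ up to $i$ have smaller total depth. The remaining terms say that the map to $Q_T$ kills the image of the matrix unit $E_{ij}\in\mathfrak{gl}_k$.

Taking commutators along paths from the root, the map kills the image of every $E_{1j}$ with $j>1$. In $S_{\lambda'}\mathbb C^k/\sum_{j>1}\operatorname{im}E_{1j}$, every weight has the same first coordinate as the lowest weight, namely $\lambda'_k$. So each constituent of $Q_T$ has $\lambda_k'=\kappa_1\ge1$, as required.

It remains to show that $\gamma_{n,k}\neq0$ for $k>n$. The derived algebra $\mathfrak L'=[\mathfrak L,\mathfrak L]$ is free. So the right side of (4.6) with $r=n-2$ is the character of $\Lambda^n\mathfrak L'/\partial\Lambda^{n+1}\mathfrak L'$ in degree $k+n-1$. This space surjects onto $\Lambda^n(\mathfrak L'/[\mathfrak L',\mathfrak L'])$, which for large $\dim V$ is nonzero in every degree at least $2n$. The corresponding constituents have fewer than $k$ columns. ∎

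### Part (ii)

For $k=5$, the right side of (4.6) is $s_{21}s_{211}$ when $r=1$, and $e_4[e_2]=s_{41^4}+s_{32^21}$ when $r=2$. These give the first eight listed terms of $\gamma_{3,5}$ and the first two of $\gamma_{4,5}$. We must still find the constituents of $\gamma_{3,5}$ with at most three columns, and those of $\gamma_{4,5}$ with $\lambda_4'\le1$.

Take $V$ purely odd, with underlying space $X$, so that $S_\lambda V=S_{\lambda'}X$. Write $x^n=[x,\dots,x]$. Let $a$ and $a'$ be monomials of weights $i$ and $j$. Repeated use of (J) expresses the operator $[a,a',-,\dots,-]$ through operators $[u,v,-,\dots,-]$ in the same letters, with $u$ of weight $i+j$ and $v$ a generator. This has two consequences.

- **(a)** Since $F_2=S_{(n,n-1)}X$, the operator $[x_1^n,x_2^n,-,\dots,-]$ vanishes to order at least $n-1$ where $x_1$ and $x_2$ are proportional.
- **(b)** For $n=3$, the operator $[x^3,[y^3,z,z],-]$ vanishes when $x,y,z$ are linearly dependent. Indeed, every constituent of $\rho_{3,3}$ has three columns.

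*The case $n=4$.* Let $\dim X=4$. By (i), a linear form $\varphi$ on $F_5$ is determined by the polynomial $f=\varphi([x_1^4,x_2^4,x_3^4,x_4^4])$. Suppose $f$ is a highest weight vector with $\lambda'_4=e\le1$. Then $f=\det(x_1,\dots,x_4)^e\tilde f$, where $\tilde f$ involves only three coordinates of each $x_i$.

By (a), $\tilde f$ is a ternary form of degree $4-e$ in $x_4$ with multiplicity at least $3-e$ at $x_1,x_2,x_3$. In the basis $x_1,x_2,x_3$, all its monomials are therefore squarefree. This forces $e=1$, and $\tilde f$ is a multiple of the product of the four $3\times3$ minors. So the only candidate is $\lambda'=(5,5,5,1)$, that is $\lambda=43^4$, with multiplicity at most one.

This constituent occurs. For the five-dimensional vector product algebra $A$, the iterated bracket maps $\Lambda^4(\Lambda^4A)=S_{43^4}A$ onto $A$.

*The case $n=3$.* Let $\dim X=3$. By (i) and the derivation identity, $F_5=[F_1,F_1,F_2]$. So a linear form $\varphi$ on $F_5$ is determined by $f=\varphi([x_1^3,x_2^3,[y^3,z,z]])$.

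By (b), $f=\det(x_1,y,z)\det(x_2,y,z)\,\tilde f(x_1,x_2,y)$, with $\tilde f$ of degrees $(2,2,1)$. By (a), $\tilde f\in S_{22}X^*\otimes X^*$. So the only candidates are $\lambda'=(4,4,3)$ and $\lambda'=(5,4,2)$, each with multiplicity at most one.

To see that both occur, use the Filippov algebra $\mathbb C[t_1,\dots,t_4]$ with bracket $\operatorname{Jac}(-,-,-,\frac12\sum t_i^2)$. For a quadruple $\mathbf a=(a_1,\dots,a_4)$ put $a_i^\vee=(-1)^i[a_1,\dots,\widehat{a_i},\dots,a_4]$. The operator
$$C(\mathbf a,\mathbf b)\,v=\sum_{i,j}[[v,a_i,b_j],a_i^\vee,b_j^\vee]$$
is alternating in $\mathbf a$ and in $\mathbf b$. We have $t_i^\vee=t_i$ and
$$C(\mathbf t,\mathbf t)=2\sum_{i<j}(t_i\partial_j-t_j\partial_i)^2 .$$
This acts by $-6$ on linear forms. So $C(\mathbf a,\mathbf b)[z_1,z_2,z_3]$ is nonzero on a four-dimensional space. It gives a constituent with at most three columns and at most four rows, which must have $\lambda'=(4,4,3)$.

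Next consider
$$\sum_{l=1}^5(-1)^l\,C\big((a_1,\dots,\widehat{a_l},\dots,a_5),\mathbf b\big)[a_l,z_1,z_2].$$
Set $a_i=b_i=t_i$ for $i\le4$, and $z_i=t_i$. As a differential operator in $a_5$, the term $l=5$ has order three and the other terms have order at most two. So the expression is nonzero. It is alternating in sets of five, four and two variables. It therefore gives a constituent with at most three columns and at least five rows, which must have $\lambda'=(5,4,2)$. ∎

## 6. Proof of Theorem C

In this section, products of elements of a Lie superalgebra $\mathfrak s$ mean products of their adjoint operators. A homogeneous element $c$ is a *sandwich* if $cc=0$ and $cyc=0$ for all $y\in\mathfrak s$.

We need the Kostrikin–Zelmanov theorem on sandwiches [KZ] for superalgebras. We follow the combinatorial approach of Backelin and Chanyshev (see [VL]) and include the proof.

A *Lyndon word* is a nonempty word that is lexicographically smaller than all its proper nonempty suffixes. A *border* of a word is a nonempty proper prefix that is also a suffix.

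**Lemma 6.1** (Backelin). *Every sufficiently long word over a finite ordered alphabet has a factor $uu$ or $uvu$ with $u,v$ Lyndon.*

*Proof.* Suppose not. The infinite words avoiding these factors form a nonempty closed shift-invariant set. Choose a minimal nonempty closed invariant subset, and let $S$ be its least element. Then every factor of $S$ recurs, and no suffix of $S$ is smaller than $S$. In particular, every nonempty unbordered prefix of $S$ is Lyndon.

Since the alphabet is finite, there is a nonempty prefix $P$ with the following property: if $c$ is a letter and $cP$ is a factor of $S$, then so is $cP'$ for every prefix $P'$. Write $S=vcP\cdots$, with $c$ a letter and $v$ as short as possible. There are three cases.

- If $v$ is empty, then $S$ begins with $cc$.
- If $v$ is nonempty and unbordered, then $v$ is Lyndon. Taking $P'=vc$ gives the factor $cvc$.
- Otherwise, the shortest border $u$ of $v$ is an unbordered prefix of $S$, so it is Lyndon. By the minimality of $v$, it does not begin with $P$. Hence $u$ is a prefix of $P$, and $ucu$ is a factor.

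Each case is a contradiction. ∎

**Lemma 6.2.** *The adjoint operators of finitely many sandwiches generate a nilpotent associative algebra.*

*Proof.* Let $a,b$ be sandwiches and let $y\in\mathfrak s$ be homogeneous. Then $abyba=0$, and
$$abyab=a[b,y]ab\pm ay\,bab=0.$$
Also $abba=abab=0$. The same holds with $a$ and $b$ interchanged, so $[a,b]$ is a sandwich.

Take the given sandwiches as an alphabet. The standard bracketing $[u]$ of a Lyndon word $u$ expands as $u$ plus larger words of the same length. The identities $[u][u]=0$ and $[u][v][u]=0$ therefore express $uu$ and $uvu$ through larger words. By Lemma 6.1, every word of a sufficiently large fixed length is a combination of larger words of that length. By descending induction, all these words vanish. ∎

Let $V$ have dimension $(p|q)$ with $p\le n-3$. We use a theorem of Cantarini and Kac [CK, Theorem 0.2 and §2]. It gives a graded Lie superalgebra
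$$\mathfrak s=\mathfrak s_{-1}\oplus\mathfrak s_0\oplus\cdots\oplus\mathfrak s_{n-1}$$
and an element $\mu\in\mathfrak s_{n-1}$ with three properties:

- $\mathfrak s_{-1}$ is $F(V)$ with parity reversed;
- the Filippov bracket is $\pm[\cdots[\mu,a_1],\dots,a_n]$;
- $[\mu,\mathfrak s_j]=0$ for $j\ge0$.

The image of $\operatorname{ad}\mu$ lies in $\mathfrak s_{n-2}$, and each adjoint operator lowers degree by at most one. Hence
$$\mu\,y_1\cdots y_s\,\mu=0\qquad(y_i\in\mathfrak s,\ \ 0\le s\le n-2).\tag{6.1}$$

Let $w_1,\dots,w_p$ be a basis of the even part of $V$. Their adjoint operators anticommute and have square zero. For $J\subseteq\{1,\dots,p\}$, let $w_J$ be the product of the operators indexed by $J$, and let $\mu_J\in\mathfrak s$ be the result of applying $w_J$ to $\mu$.

As an operator, $\mu_J$ is a combination of products $w_{J'}\mu w_{J''}$. Commuting $y$ to the left, any product $w_{J''}\,y\,w_{J'}$ is a combination of products $y'w_{J'''}$ with $y'\in\mathfrak s$. These have at most $p+1\le n-2$ factors. So (6.1) shows that every $\mu_J$ is a sandwich.

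For $x$ in the odd part of $V$, $\operatorname{ad}x$ is an even nilpotent derivation of $\mathfrak s$. Thus $\exp(\operatorname{ad}x)\mu_J$ is also a sandwich. By polarization, these sandwiches span the finite-dimensional space $\sum_i(\operatorname{ad}V)^i\mu$.

This space contains the elements that act on $\mathfrak s_{-1}$ as the operators $[v_1,\dots,v_{n-1},-]$, up to sign. By Lemma 6.2 all long combs vanish, so $F(V)$ is finite-dimensional by (F2).

Finally, $S_\lambda V\ne0$ exactly when $\lambda_{p+1}\le q$ [BR]. Taking $p=n-3$ gives the second form of the theorem. ∎

## 7. Proof of Theorem D

A weight-graded operad is Koszul if the homology of its bar construction is concentrated on trees whose number of vertices equals their weight [LV, Chapter 7]. We show that Koszulness would force a vector space to have negative dimension.

### Step 1. Freezing a generator

Let $\mathcal F_n$ be the Filippov operad, with $n\ge3$. Let $\mathcal R^{(n)}(N)$ be the part of the free algebra on $b,x_1,\dots,x_N$ that is multilinear in the $x_i$. These spaces form an operad.

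Evaluate the bar construction of $\mathcal F_n$ on $\mathbb Cb\oplus V$. By (F2), a vertex of weight $k$ carries at most $k$ leaves labelled $b$. It therefore has at least two other inputs. Absorb the leaves labelled $b$ into the vertices. Apart from the trivial tree $b$, this identifies the complex with the bar construction of $\mathcal R^{(n)}$ evaluated on $V$.

By (F3), the direct summand in which the number of $b$'s equals the weight is the bar construction of $\mathcal F_{n-1}$. Evaluation is exact in characteristic zero. So if $\mathcal F_n$ is Koszul, then so are $\mathcal R^{(n)}$ and $\mathcal F_{n-1}$.

It thus suffices to show that $\mathcal R=\mathcal R^{(3)}$ is not Koszul.

### Step 2. The quadratic dual

The operad $\mathcal R$ is generated by $l(x,y)=[b,x,y]$ and $l(x,y,z)=[x,y,z]$. Its quadratic dual $\mathcal Q$ is generated by an even commutative product $m(x,y)=xy$ and an odd symmetric operation $m(x,y,z)=\langle x,y,z\rangle$.

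For $S\subset\{1,\dots,N\}$, let $m_S$ be the composite of two operations $m$ whose inner inputs are indexed by $S$. Put
$$l_S=(-1)^{|S||S^c|}\operatorname{sgn}(S,S^c)\;l\big(l((x_i)_{i\in S}),(x_i)_{i\notin S}\big).$$
The relations of $\mathcal Q$ say that $\sum_Sl_S\otimes m_S=0$ for $N=3,4,5$. This is the usual normalization, in which the operations $l\otimes m$ satisfy the $L_\infty$ identities.

By the CataLAnKe theorem, the $l_S$ span spaces of dimensions $2,5,5$ for $N=3,4,5$.

For $N=3$, the only relation among the $l_S$ is the Jacobi identity. So the product in $\mathcal Q$ is associative.

For $N=4$, (J) gives $l_{ijk}=l_{ij}+l_{ik}+l_{jk}$ and $\sum l_{ij}=0$. By dimension, these are all the relations. So in $\mathcal Q$ the sum $\sum_{S\supseteq\{i,j\}}m_S$ is independent of the pair $\{i,j\}$. Equivalently, if we define
$$\langle a,a',c_2,\dots,c_p\rangle=\langle aa',c_2,\dots,c_p\rangle-\langle a,c_2,\dots,c_p\rangle a'-\langle a',c_2,\dots,c_p\rangle a\qquad(p\ge3),\tag{7.1}$$
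then the resulting operation with four arguments is symmetric.

For $N=5$, the relations form the copy of $S^{(3,2)}$ in the span of the $m_S$. It is generated by
$$\varrho=(1-(12))(1-(34))\,\langle\langle x_1,x_3,x_5\rangle,x_2,x_4\rangle .$$

Grade both operads by the number $j$ of ternary generators. We compute $\dim\mathcal Q_j(N)$ for $j\le2$.

### Step 3. A basis before imposing $\varrho$

Let $\mathcal Q'$ be the operad with only the relations in arities $3$ and $4$.

In $\mathcal Q'$ all the operations (7.1) are symmetric, by induction on the number of arguments. Indeed, an operation with at least five arguments is symmetric in the first two and in the remaining ones. It arises by applying (7.1) in two different slots of a symmetric operation, so it is also invariant under exchanging the first pair with the second pair. These permutations generate the symmetric group.

Write $x_U=\prod_{i\in U}x_i$, and write $\langle S\rangle$ for the operation applied to the $x_i$ with $i\in S$. By (7.1), products can be removed from all arguments. So we have the following spanning sets:

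- for $\mathcal Q'_1$, the elements $x_U\langle S\rangle$ with $|S|\ge3$;
- for $\mathcal Q'_2$, the elements $x_U\langle T\rangle\langle S\rangle$ with $\{S,T\}$ unordered and $|S|,|T|\ge3$, together with the elements $x_U\langle\langle S\rangle,T\rangle$ with $|S|\ge3$ and $|T|\ge2$.

To prove independence, use the free unital supercommutative algebra with an odd linear operator $\Delta$. Koszul's brackets [Ko]
$$\langle a_1,\dots,a_p\rangle=[\cdots[\Delta,a_1],\dots,a_p](1)$$
are symmetric and satisfy (7.1). The three kinds of elements have the distinct leading terms
$$x_U\Delta(x_S),\qquad x_U\Delta(x_T)\Delta(x_S),\qquad x_U\Delta(x_T\Delta(x_S)).$$
Every other term has a variable moved out of a $\Delta$, or has unnested $\Delta$'s in place of nested ones. So the spanning sets are bases, and the model is faithful for $j\le2$.

Put $h(x)=e^x-1-x-x^2/2$. The exponential generating functions of $\mathcal Q'_0,\mathcal Q'_1,\mathcal Q'_2$ are
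$$e^x-1,\qquad e^xh,\qquad e^x\big(\tfrac12h^2+hh'\big).$$

### Step 4. The ideal generated by $\varrho$

In degree $j=2$ this ideal is spanned by the elements $x_U\,\varrho(x_{X_1},\dots,x_{X_5})$, with all $X_i$ nonempty.

Let $u_0,u_1,u_2$ be a basis of $\mathbb C^3$. Take a basis tensor of $(\mathbb C^3)^{\otimes N}$ with $u_0,u_1,u_2$ in the positions $U,T,S$ respectively. Define linear maps $\mathsf N$ and $\mathsf D$ by sending it to $x_U\Delta(x_T\Delta(x_S))$ and to $x_U\Delta(x_T)\Delta(x_S)$ respectively.

Put $v_1=u_1-u_0$ and $v_2=u_2-u_0$. Expanding the brackets gives
$$\langle\langle x_1,x_2,x_3\rangle,x_4,x_5\rangle=\mathsf N\big((v_2-v_1)^{\otimes3}\otimes v_1^{\otimes2}\big)-\mathsf D\big(v_2^{\otimes3}\otimes v_1^{\otimes2}\big).$$
Since $\Delta$ is odd, interchanging $v_1$ and $v_2$ changes the sign of $\mathsf D$. With $\omega=v_2\otimes v_1-v_1\otimes v_2$, it follows that
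$$\varrho=\big(\mathsf N-\tfrac12\mathsf D\big)\big(\omega\otimes\omega\otimes(v_2-v_1)\big).$$

The map $\mathsf N-\frac12\mathsf D$ is injective in every arity. Multiplying by $x_U$ corresponds to inserting $u_0^{\otimes U}$. Substituting $x_X$ for a variable corresponds to $u_i\mapsto u_i^{\otimes X}$, that is,
$$v_i\mapsto\sum_{\emptyset\ne X'\subseteq X}v_i^{\otimes X'}\otimes u_0^{\otimes (X\setminus X')} .$$
By triangularity, the ideal is isomorphic to $\bigoplus_Uu_0^{\otimes U}\otimes Y(U^c)$. Here $Y(P)$ is spanned by the tensors
$$(v_2^{X_1}v_1^{X_2}-v_1^{X_1}v_2^{X_2})(v_2^{X_3}v_1^{X_4}-v_1^{X_3}v_2^{X_4})(v_2^{X_5}-v_1^{X_5}),$$
taken over all ordered partitions of $P$ into five nonempty blocks.

**Lemma 7.1.** *If $|P|=p\ge5$, then $\dim Y(P)=2^{p-1}-2p-1$.*

*Proof.* Identify a word in $v_1,v_2$ with the set of positions of $v_2$. Then $Y(P)$ lies in the $(-1)$-eigenspace of complementation, which has dimension $2^{p-1}$. Its annihilator there consists of the functions $g$ with $g(S^c)=-g(S)$ and
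$$g(X_1\cup X_3)-g(X_2\cup X_3)=g(X_1\cup X_4)-g(X_2\cup X_4)\tag{7.2}$$
for all disjoint nonempty $X_1,\dots,X_4$ that do not cover $P$.

The values of $g$ on the empty set and on singletons are unconstrained. They give $p+1$ parameters. On sets with $2\le|S|\le p-2$, the functions
$$g(S)=\sum_{i\in S}c_i-\tfrac12\sum_{i\in P}c_i\tag{7.3}$$
give a $p$-dimensional space of solutions. We show that there are no others.

Fix $i\ne j$. Consider $g(A\cup i)-g(A\cup j)$ for nonempty proper subsets $A$ of $P\setminus\{i,j\}$. It takes equal values on disjoint sets. This follows from $g(S^c)=-g(S)$ if the two sets are complementary, and from (7.2) otherwise. Comparing with singletons shows that it is a constant $c_{ij}$.

We have $c_{ij}+c_{jk}=c_{ik}$, so $c_{ij}=c_i-c_j$ for some numbers $c_i$. After subtracting (7.3), we may assume that $g(S)=G(|S|)$.

Block sizes $t-1,1,2,1$ in (7.2) give $G(t+1)-G(t)=G(3)-G(2)$ for $2\le t\le p-4$. Complementation gives the same equation for $t=p-3$. So $G$ is affine and satisfies $G(p-t)=-G(t)$. It is therefore a multiple of $t-p/2$, which has the form (7.3). ∎

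Thus $\mathcal Q_2$ has generating function $e^x(\frac12h^2+hh'-y)$, where
$$y(x)=\sum_{p\ge5}(2^{p-1}-2p-1)\frac{x^p}{p!}=\frac{e^{2x}}2-(2x+1)e^x+\frac12+2x+\frac{3x^2}2+\frac{x^3}2+\frac{x^4}{24}.$$

### Step 5. The contradiction

Suppose that $\mathcal R$ is Koszul, and put
$$f=\sum_{j,N}\dim\mathcal R_j(N)\,\varepsilon^j\frac{t^N}{N!}.$$
The space $\mathcal Q_j(N)$ has weight $N-1-j$. The Euler characteristic of the Koszul complex gives the Ginzburg–Kapranov equation [GK; LV, §7.5]:
$$\sum_{j,N}(-1)^{N-1-j}\dim\mathcal Q_j(N)\,\varepsilon^j\frac{f^N}{N!}=t .$$

Put $x=-f$ and $L=-\log(1-t)$, and work modulo $\varepsilon^3$. The equation becomes
$$1-t=e^x\Big(1-\varepsilon h+\varepsilon^2\big(\tfrac12h^2+hh'-y\big)\Big).$$
Taking logarithms gives $-L=x-\varepsilon h(x)+\varepsilon^2(hh'-y)(x)$. Solving for $x$ gives
$$f=L-\varepsilon\,h(-L)-\varepsilon^2y(-L).$$

The coefficient of $\varepsilon^2$ is
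$$-\frac{t^2}2+2tL-\frac{3L^2}2+\frac{L^3}2-\frac{L^4}{24}.$$
Let $c(N,i)$ be the unsigned Stirling numbers of the first kind. For $N\ge3$ we obtain
$$\dim\mathcal R_2(N)=2N\,(N-2)!-3c(N,2)+3c(N,3)-c(N,4).\tag{7.4}$$
For fixed $i$ we have $c(N,i)\sim(N-1)!\,(\log N)^{i-1}/(i-1)!$. So the right side of (7.4) is negative for large $N$, a contradiction. ∎

**Remark.** For $N=5,6,7,8$, formula (7.4) gives $5,\ 56,\ 525,\ 4943$. These are the true dimensions, as one computes from the decompositions of $\rho_{3,k}$ for $k=2,3,4,5$. The last value is an independent consistency check on Theorem B(ii). The right side of (7.4) is still positive at $N=600$ and is negative at $N=700$.
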